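\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Existence of iterated double-double orbits of every depth in the planar $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By minimizing an action functional in the orbital angles, we show the existence of hierarchical periodic orbits in the planar Newtonian $N$-body problem: binaries of binaries of binaries, and so on, prograde or retrograde as prescribed at each level above the innermost double-doubles. The masses are arbitrary, provided that sibling clusters have comparable masses. The required ratio between consecutive scales depends neither on the number of bodies nor on the period, and no resonance among the outer periods is excluded.

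Letting $N\to\infty$, we obtain an infinite system of point masses, which may all be equal, that obeys Newton's equations and keeps a self-similar structure of positive dimension for all time. Thus the hierarchical universe of Lambert and Charlier exists as an exact Newtonian motion.
\end{abstract}

\section{Introduction}
Among the periodic orbits which Vanderbei \cite{Va} computed by numerical optimization are the double-double orbits of four equal masses. Two binaries revolve around each other, and the orbit is called prograde or retrograde according as the inner revolutions agree with the outer one or not. The retrograde orbits were obtained as action minimizers by Chen \cite{Ch1,Ch2} and by Ferrario and Terracini \cite{FT}. The prograde ones are harder to capture. Kuang and Yan \cite{KY} proved their existence for rotation angles in $(0,\pi/7]$ and showed that they have the larger action. Meng \cite{Me} recently enlarged the range to $(0,\pi/4]$.

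It is natural to repeat the construction: two double-doubles revolve around each other, then two such systems, and so on. Continued forever with a fixed ratio between consecutive scales, this is the hierarchical universe of Lambert \cite{La} and Charlier \cite{Cha}. Charlier observed that such an arrangement has infinite mass and yet exerts a finite force on each body. This is a statement about one instant. It leaves open whether Newton's equations allow the arrangement to last.

For a fixed number of bodies, hierarchical periodic orbits can be found by continuation and reduction methods \cite{Cr,Mey,Ku,FG}, and quasi-periodic ones by KAM theory \cite{Ar,Fe,CP}; see also \cite{Tori} for arbitrary masses. To our knowledge, these results give no separation of scales that works for all $N$. Known constructions of infinite-dimensional tori, starting with \cite{FSW}, rely on rapid decay and on excluding resonances. In a self-similar hierarchy every level is perturbed by the same relative amount, and arbitrarily many binaries have nearly the same period. Minimizing the Lagrangian action does not help either, since a binary that makes many revolutions is not a minimizer.

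Our goal is to remove the dependence on $N$. Consider
\begin{equation}\label{newton}
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{|q_j-q_i|^3},\qquad q_i\in\R^2=\mathbb C .
\end{equation}
A \emph{hierarchy} is obtained by splitting the set of bodies into two parts, then splitting each part in two, until single bodies are reached. The sets of two or more bodies that occur are the \emph{clusters}, and the two parts of a cluster are its \emph{children}. For a cluster $v$, let $M_v$ be its mass, $\mu_v$ the reduced mass of its children, and $Z_v$ the Jacobi vector joining their mass centers.

A \emph{core} is a cluster whose children are two pairs. A cluster is \emph{outer} if it is neither a core nor contained in one. Let $\V$ be the set of cores and outer clusters. For $\kappa\in(0,1/2]$, the hierarchy is \emph{$\kappa$-admissible} if every two-body cluster lies in a core and every child carries at least the fraction $\kappa$ of the mass of its parent. For example, any $N\ge4$ masses in an interval $[1,K]$ have a $\kappa$-admissible hierarchy with $\kappa=1/(7K)$: halve the set until the pieces have between four and seven bodies, and then split off one body at a time.

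For each $v\in\V$ we prescribe a sense $\epsilon_v=\pm1$ and a radius $a_v>0$, and we set $n_v=(M_v/a_v^3)^{1/2}$. We assume that
\begin{equation}\label{ratio}
\kappa\alpha\le a_c/a_v\le\alpha\qquad\text{whenever $c\in\V$ is a child of $v$.}
\end{equation}

\begin{theorem}\label{main}
Let $\kappa\in(0,1/2]$, $e\in(0,1)$ and $\tau\in(0,1-e)$. There exist $\alpha_0,c_0>0$, depending only on $\kappa,e,\tau$, with the following property. Take any $N\ge4$, any masses with a $\kappa$-admissible hierarchy, any senses, and any radii satisfying \eqref{ratio} with $\alpha\le\alpha_0$. Then \eqref{newton} has a collision-free periodic solution such that, for all $t$:
\begin{enumerate}
\item[\rm(a)] For each outer cluster $v$, the osculating ellipse of $Z_v$ has sense $\epsilon_v$, semi-major axis within $\tau a_v$ of $a_v$, and eccentricity within $\tau$ of $e$.
\item[\rm(b)] Each core $v$ is a prograde double-double. Its three Jacobi vectors turn in the sense $\epsilon_v$, the length $|Z_v|$ is within $\tau a_v$ of $a_v$, and both inner separations lie in $[c_0a_v,\tau a_v]$.
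\end{enumerate}
If the periods $2\pi/n_v$ of the outer clusters are commensurable, then for every sufficiently large common multiple $T$ there is such a solution of period $T$ in which each outer $Z_v$ makes exactly $n_vT/2\pi$ revolutions.
\end{theorem}

Now take infinitely many bodies $1,2,3,\dots$, and let the clusters be the dyadic blocks $\{2^kp+1,\dots,2^k(p+1)\}$, $k\ge1$, $p\ge0$. A block of $2^k\ge4$ bodies is given the radius $\alpha^{2-k}$. Let $d_{ij}$ be the radius of the smallest such block containing $i$ and $j$.

\begin{theorem}\label{charlier}
Let $K\ge1$, and let $e,\tau$ be as above. There exist $\alpha_0,C>0$ such that, for all $\alpha\le\alpha_0$, all masses $m_1,m_2,\ldots\in[1,K]$ and all senses, \eqref{newton} has a solution defined for all $t\in\R$ which satisfies {\rm(a)}, {\rm(b)} and
\begin{equation}\label{dist}
C^{-1}d_{ij}\le|q_i(t)-q_j(t)|\le C\,d_{ij}\qquad(i\ne j,\ t\in\R).
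\end{equation}
The series in \eqref{newton} converge absolutely and uniformly in $t$.
\end{theorem}

By \eqref{dist}, the mass within distance $r\ge1$ of any body is comparable at all times to $r^{d}$, where $d=\log2/\log(1/\alpha)$.

The proof rests on a sign. The Kepler energy is concave in the Delaunay action, but it does not depend on the angular momentum. The tide exerted on a binary by its parent makes the energy convex in the angular momentum, whereas the quadrupole of its children makes it concave. In a self-similar hierarchy the second effect is the stronger one. Hence the averaged Hamiltonian is concave in all actions of the outer clusters, whatever their senses, and orbits can be found by minimizing a dual action in the angles. The innermost binaries have no children. We place the two binaries of each core in a $3:1$ resonance, which makes both eccentricities hyperbolic, and hyperbolic variables are compatible with minimization.

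The idea that minimizers of a nearly integrable convex system stay near the unperturbed torus, whatever their period, is due to Bernstein and Katok \cite{BK}; see also \cite{He,Ma}. We prove a version whose constants do not depend on the dimension or on the time scales. The averaging lemma in Section \ref{core} is of classical type \cite{Ne}. Other resonances between the two binaries of a quadruple star were studied by Tremaine \cite{Tr}. Our results are perturbative: we do not compute $\alpha_0$, and we make no claim of stability.

In Section \ref{var} we set up the variational problem and bound its minimizers. Section \ref{core} treats a single core. Section \ref{dec} decomposes and averages the Hamiltonian, uniformly in $N$. Theorem \ref{main} is proved in Section \ref{per} and Theorem \ref{charlier} in Section \ref{inf}.

\section{Variational settings and bounds on the minimizer}\label{var}
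In this section we prove a general existence theorem. Consider finitely many pairs $(\theta_j,I_j)\in\R/2\pi\Z\times\R$ and $(x_k,y_k)\in\R^2\times\R^2$. Each pair has two positive weights $w$ and $E$, and we put $\nu=E/w$. An index $a$ runs over all scalar coordinates, and $w_a,E_a$ are the weights of the corresponding pair. The positions are $q=(\theta,x)$, the momenta are $p=(I,y)$, and the symplectic form is $\sum w_a\,dp_a\wedge dq_a$. Let
\begin{equation}\label{model}
\begin{split}
H={}&\sum_jw_j\omega_jI_j-\frac12\sum_{j,j'}A_{jj'}I_jI_{j'}\\
&+\sum_k\Big[w_k\Omega_k\langle y_k,ix_k\rangle+\frac{E_k}2\big(|x_k|^2-|y_k|^2\big)\Big]+R,
\end{split}
\end{equation}
where $\omega_j,\Omega_k\in\R$ and $A$ is a real symmetric matrix with
\begin{equation}\label{dom}
A_{jj}=E_j,\qquad\sum_{j'\ne j}|A_{jj'}|\le\tfrac45E_j .
\end{equation}
Additive constants in Hamiltonians are ignored throughout.

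Fix $s\in(0,1]$. Let $\D_r$ be the complex domain where $|\operatorname{Im}\theta_j|<rs$ for all $j$ and every other scalar coordinate has modulus less than $r$. If $f$ is holomorphic on $\D_r$, then
\begin{equation}\label{cauchy}
\sum_a|\partial_af|\le\frac1{sd}\sup_{\D_r}|f|\qquad\text{on }\D_{r-d}.
\end{equation}
This is Cauchy's estimate along a direction whose components are suitable numbers of modulus one. Note that the dimension does not appear.

\begin{theorem}\label{general}
There exist $\eta_0,C>0$, depending only on $s$, with the following property. Assume that $R$ is real analytic, extends holomorphically to $\D_2$, and satisfies there
\begin{equation}\label{small}
|\partial_aR|\le\eta E_a\quad\text{for all }a,\qquad 0<\eta\le\eta_0 .
\end{equation}
If $T>0$ and $T\omega_j\in2\pi\Z$ for all $j$, then $H$ has a $T$-periodic orbit along which each $\theta_j$ increases by $T\omega_j$ and
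\[ |I_j(t)|,\ |x_k(t)|,\ |y_k(t)|\le C\sqrt\eta\le\tfrac12\qquad\text{for all }j,k,t. \]
\end{theorem}

\begin{proof}
Fix a smooth $\varrho:\R\to[-1,1]$ with $\varrho(u)=u$ for $|u|\le2/3$, $|\varrho'|\le1$ and $\varrho''$ bounded. In $R$, replace each non-angular coordinate $u$ by $\varrho(u)$. It suffices to find an orbit of the modified Hamiltonian with the stated bounds. The modified $R$ is bounded and satisfies \eqref{small} at all real points. By \eqref{cauchy}, it also satisfies $\sum_b|\partial_a\partial_bR|\le C\eta E_a$. Together with \eqref{dom}, diagonal dominance gives, for $\eta_0$ small,
\begin{equation}\label{concave}
-\partial_p^2H\ge\tfrac1{10}\operatorname{diag}(E_a).
\end{equation}

Define
\[ \mathcal L(q,\dot q)=\max_p\Big[H(q,p)-\sum_aw_ap_a\dot q_a\Big],\qquad \mathcal A(q)=\int_0^T\mathcal L(q,\dot q)\,dt, \]
on the space of $H^1$ paths with $\theta(T)=\theta(0)+T\omega$ and $x(T)=x(0)$, the angles being lifted to $\R$. The function $\mathcal L$ is smooth and strictly convex in $\dot q$, and its first derivatives grow at most linearly. With $u_j=w_j(\dot\theta_j-\omega_j)$, it differs by a bounded function from
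\[ \frac12\langle A^{-1}u,u\rangle+\sum_k\frac{E_k}2\Big(\nu_k^{-2}|\dot x_k-i\Omega_kx_k|^2+|x_k|^2\Big). \]
Hence $\mathcal A$ is weakly lower semicontinuous, and it is coercive once each $\theta_j(0)$ is taken in $[0,2\pi]$. It has a minimizer $q$, which solves the Euler--Lagrange equations. If $p(t)$ is the maximizing momentum, these are Hamilton's equations, so $(q,p)$ is a $T$-periodic orbit. It satisfies
\begin{gather}
|\dot I_j|\le\eta\nu_j,\qquad \big|w_j(\dot\theta_j-\omega_j)+(AI)_j\big|\le\eta E_j,\label{eqI}\\
\Big|\frac d{dt}(x_k\pm y_k)-(i\Omega_k\mp\nu_k)(x_k\pm y_k)\Big|\le4\eta\nu_k.\label{eqx}
\end{gather}
Evaluating \eqref{eqx} at a maximum of $|x_k\pm y_k|$ gives $|x_k\pm y_k|\le4\eta$. Let $\bar I$ be the time average of $I$. Averaging \eqref{eqI} gives $|(A\bar I)_j|\le\eta E_j$. Taking $j$ with $|\bar I_j|$ largest and using \eqref{dom}, we get $|\bar I_j|\le5\eta$ for all $j$.

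It remains to bound $\Delta=\max I_j-\min I_j$ for a fixed $j$. Let the maximum be attained at $t_1$ and the minimum at $t_2$, and put $\ell=1/(\nu_j\sqrt\eta)$. If the distance from $t_1$ to $t_2$ in $\R/T\Z$ is at most $\ell$, then $\Delta\le\sqrt\eta$ by \eqref{eqI}. Otherwise the intervals $[t_1,t_1+\ell]$ and $[t_2,t_2+\ell]$ are disjoint modulo $T$. We define a test path by adding to $\theta_j$ a continuous $T$-periodic function $\psi$, which has slope $2\pi/\ell$ on the first interval, slope $-2\pi/\ell$ on the second, and values in $2\pi\Z$ elsewhere.

Outside the two intervals $\mathcal L$ is unchanged. Any change of $\theta_j$ alters $H$, and hence $\mathcal L$, by at most $2\pi\eta E_j$. By \eqref{concave}, adding $\dot\psi$ to $\dot\theta_j$ increases $\mathcal L$ by at most $-w_jI_j\dot\psi+5w_j^2\dot\psi^2/E_j$. On each interval $I_j$ varies by at most $\sqrt\eta$. Since $q$ is a minimizer,
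\[ 0\le w_j\Big[-2\pi(\Delta-2\sqrt\eta)+40\pi^2\sqrt\eta+4\pi\sqrt\eta\Big]. \]
Thus $\Delta\le C\sqrt\eta$ in both cases, and the theorem follows.
\end{proof}

\section{The prograde double-double in the $3:1$ resonance}\label{core}
In this section we bring the Hamiltonian of an isolated core to the form \eqref{model}. We write $X_f$ for the Hamiltonian vector field of $f$. In complex domains, expressions such as $|Z|^2$ or $\re\zeta$ denote the holomorphic extensions of these real analytic functions.

We first recall the quadrupole average. Let $Z$ and $Y$ run over coplanar Kepler ellipses with semi-major axes $a,a'$ and eccentricities $e,e'$, and put $\gamma=\sqrt{1-e^2}$, $\gamma'=\sqrt{1-e'^2}$. With $\nabla=\nabla_Y$, the average over both mean anomalies is
\begin{equation}\label{quad}
\overline{\tfrac12(Z\cdot\nabla)^2|Y|^{-1}}=\frac{a^2\,(5-3\gamma^2)}{8\,a'^3\,\gamma'^3}.
\end{equation}
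Indeed, integrating in the true anomaly of $Y$ gives $|Z|^2/(4a'^3\gamma'^3)$, and the mean of $|Z|^2$ is $a^2(1+\frac32e^2)$. The senses play no role.

Next we state the averaging lemma. Its domain is a product of discs and strips of fixed size, and its symplectic form has constant coefficients. Let $J$ generate a $2\pi$-periodic flow by translations of the angles, and let $\langle\cdot\rangle$ be the average along this flow. Let $\|\cdot\|$ be the supremum norm. For a given $w>0$, put $[f]=\|f\|/w+\|X_f\|$.

\begin{lemma}\label{avg}
Let $H=\nu J+N+P$ be real analytic and holomorphic on the domain, with $\langle N\rangle=N$ and $\|X_N\|+[P]\le\varepsilon\nu$. Let $m\ge1$. For small $\varepsilon$, there is a real analytic symplectic map $\Phi$ on a slightly smaller domain with $\|\Phi-\mathrm{id}\|\le C[P]/\nu$ and
\[ H\circ\Phi=\nu J+N+\langle P\rangle+N'+R', \]
where $\langle N'\rangle=N'$, $[N']\le C[P]^2/\nu$ and $[R']\le C\varepsilon^m[P]$. The constants depend only on $m$ and on the two domains. The map $\Phi$ is a composition of Hamiltonian flows whose generators share the affine symplectic symmetries of $J$, $N$ and $P$.
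\end{lemma}

\begin{proof}
The Hamiltonian field of $X_fg=-X_gf$ is, up to sign, the Lie bracket of $X_f$ and $X_g$. So Cauchy's estimate gives $[X_fg]\le C\|X_f\|\,[g]$ on a smaller domain. Suppose that after $k$ steps the Hamiltonian is $\nu J+N+N_k+R_k$, with $\langle N_k\rangle=N_k$, $\langle R_k\rangle=0$, $[N_k]\le C[P]$ and $[R_k]\le C\varepsilon^k[P]$. This holds for $k=0$ with $N_0=\langle P\rangle$.

Let $\chi$ be the solution of $X_\chi(\nu J)=-R_k$ with $\langle\chi\rangle=0$. Then $[\chi]\le C[R_k]/\nu$. If $\Phi^t$ is the flow of $\chi$, composing with $\Phi^1$ gives $\nu J+N+N_k+X_\chi N+S$, where
\[ S=\int_0^1\big(X_\chi(N_k+tR_k)+(1-t)X_\chi^2N\big)\circ\Phi^t\,dt,\qquad [S]\le C\,[P]\,[R_k]/\nu . \]
The term $X_\chi N$ has average zero and $[X_\chi N]\le C\varepsilon[R_k]$. Put $N_{k+1}=N_k+\langle S\rangle$ and $R_{k+1}=X_\chi N+S-\langle S\rangle$, and stop after $m$ steps.
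\end{proof}

\begin{proposition}\label{coreprop}
There exist $s_0,\beta_0>0$ depending only on $\kappa$ with the following property. Let $s\le s_0$ and $\beta\le\beta_0$. Consider a $\kappa$-admissible core with mass $M$, radius $a$ and sense $\epsilon$, and put $n=(M/a^3)^{1/2}$. A part of its phase space, with the mass center fixed, has a real analytic symplectic parametrization by four pairs $(\theta_j,I_j)$, $0\le j\le3$, and one pair $(x,y)$. It is holomorphic on $\D_5$, and on this domain:
\begin{enumerate}
\item[\rm(i)] The Hamiltonian has the form \eqref{model}, with $A$ diagonal and $R=O(\beta\min_aE_a)$.
\item[\rm(ii)] All weights satisfy $E\ge c\,M^2/a$ and $w\ge c\,M^2/(an)$, where $c=c(\kappa,\beta)>0$.
\item[\rm(iii)] The outer Jacobi vector is $a(e^{i\epsilon\theta_0}+O(\beta))$, the inner ones are $O(\beta^2a)$, and $\dot\theta_0=n(1+O(\beta))$ on $\D_4$. At real points all three vectors turn in the sense $\epsilon$, and the inner ones have length comparable to $\beta^2a$.
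\end{enumerate}
The implied constants depend only on $\kappa$.
\end{proposition}

\begin{proof}
By scaling and reflection we may assume $M=1$, $a=\beta^{-2}$ and $\epsilon=1$. The masses then lie in a compact set. Let the two pairs have masses $M_1\le M_2$, reduced masses $\mu_1,\mu_2$ and Jacobi vectors $Z_1,Z_2$. Write the outer vector as $\beta^{-2}Y$, and divide its momentum by $\beta$.

For $Y,Z_1,Z_2$ we use the Poincar\'e variables $(\Lambda_j,\lambda_j,\xi_j)$, $j=0,1,2$, of counterclockwise ellipses. Here $\lambda_j$ is the mean longitude, $\arg\xi_j$ is the longitude of the pericenter, and $\gamma_j=1-|\xi_j|^2/\Lambda_j$. Each ellipse contributes $\Lambda_j\,d\lambda_j-|\xi_j|^2d\arg\xi_j$ to the Liouville form, with a factor $\beta^{-1}$ for $j=0$. Taylor expansion of the potential gives $H=h+P$, where
\begin{gather*}
h=h_1(\Lambda_1)+h_2(\Lambda_2)+\beta^2h_0(\Lambda_0),\\
P=-\beta^6Q-\beta^8Q'-\beta^{10}(Q''+W)+O(\beta^{12}),\\
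Q=\sum_{j=1,2}\tfrac12M_{3-j}\,\mu_j(Z_j\cdot\nabla)^2|Y|^{-1},\qquad W=\tfrac14\mu_1\mu_2(Z_1\cdot\nabla)^2(Z_2\cdot\nabla)^2|Y|^{-1}.
\end{gather*}
Each $h_j$ is a negative multiple of $\Lambda_j^{-2}$. Like $Q$, each of $Q'$ and $Q''$ is the sum of a function of $(Z_1,Y)$ and a function of $(Z_2,Y)$. Let $a_j$ be the semi-major axes and $n_j=h_j'(\Lambda_j)$. Define $\Lambda^\circ$ by $a_0=1$, $n_1=1$, $n_2=3$, and put
\[ \varphi=3\lambda_1-\lambda_2,\qquad J_1=\Lambda_1+3\Lambda_2,\qquad D=\Lambda_1/\Lambda_1^\circ-\Lambda_2/\Lambda_2^\circ . \]
In Step 1, $\xi$ and $\operatorname{Im}\lambda$ range over small fixed neighborhoods of $0$.

\medskip
\textbf{Step 1: two averagings.} Use $(\Lambda_j-\Lambda_j^\circ)/\beta$ as action coordinates, and apply Lemma \ref{avg} with $J=J_1$, $\nu=1$, $w=\beta$ and $m=25$. We have $\|X_N\|=O(\beta)$ and $[P]=O(\beta^5)$. Up to $O(\beta^{25})$, the Hamiltonian becomes $h+P_1$ with $P_1=\langle P\rangle+N'$, where $N'=O(\beta^{11})$ and $X_{N'}=O(\beta^{10})$. The function $P_1$ depends on $\lambda_1,\lambda_2$ only through $\varphi$. The averages of $Q,Q',Q''$ do not depend on $\varphi$, so
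\[ \partial_\varphi P_1=-\beta^{10}\partial_\varphi\langle W\rangle+O(\beta^{11}). \]

On $D=0$ we have $n_2=3n_1$. Therefore $h_1+h_2=k(J_1)+O(D^2)$ for some function $k$. Restrict to the domain with action coordinates $(J_1-J_1^\circ)/\beta$, $D/\beta^4$ and $(\Lambda_0-\Lambda_0^\circ)/\beta$. Apply Lemma \ref{avg} to $h-k(J_1)+P_1$, with $J=\Lambda_0/\beta$, $\nu=\beta^3$, $w=1$ and $m=25$. Now $\|X_N\|=O(\beta^4)$. Also $[P_1]=O(\beta^6)$, because $\dot D$ is a nonzero constant times $\partial_\varphi P_1$. So the new $N'$ satisfies $[N']=O(\beta^9)$, and in particular $\partial_\varphi N'=O(\beta^{13})$. By symmetry, the transformation preserves $J_1$.

Altogether the Poincar\'e variables have moved by $O(\beta^3)$, and the Hamiltonian is $h+F+O(\beta^{25})$. The function $F=F(\Lambda,\xi,\varphi)$ is rotation invariant, and
\begin{equation}\label{F}
F=-\beta^6\overline Q+O(\beta^8),\qquad\partial_\varphi F=-\beta^{10}\partial_\varphi\overline W+O(\beta^{11}).
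\end{equation}
Here a bar denotes the average along both flows. By the bounds on the $\lambda$-components of the vector fields, the first estimate may be differentiated once in $\Lambda_1$ or $\Lambda_2$. Cauchy's estimate then gives
\begin{equation}\label{dF}
\partial_\Lambda F=O(\beta^6),\qquad\partial_\Lambda^2F=O(\beta^4).
\end{equation}

\medskip
\textbf{Step 2: the quadratic part.} Put
\[ \zeta=e^{-i\varphi/2}(\beta^{-1/2}\xi_0,\ \xi_1,\ \xi_2),\qquad\widetilde\Lambda=\Lambda-|\zeta|^2\mathbf v,\qquad\mathbf v=(0,\tfrac32,-\tfrac12). \]
This is a symplectic change of variables on the cover with angles $\theta_0=\lambda_0$, $\theta_1=\lambda_1/2$, $\theta_2=\lambda_2/2$. Each $\zeta_j$ contributes $-|\zeta_j|^2d\arg\zeta_j$ to the Liouville form. By rotation invariance, a monomial $e^{ik\varphi}\xi^p\bar\xi^{\,p'}$ occurs in $F$ only if $2k+|p|-|p'|=0$. Hence $F$ is a function of $\Lambda$ and $\zeta$ alone, and it is even in $\zeta$:
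\[ F=F_0(\Lambda)+\zeta^*\mathsf A(\Lambda)\zeta+2\re\mathsf B(\Lambda;\zeta)+F_{\ge4}. \]
Here $\mathsf A$ is Hermitian, $\mathsf B$ is a complex quadratic form, and $F_{\ge4}$ vanishes to order four.

By \eqref{quad},
\begin{equation}\label{Qbar}
\overline Q=\sum_{j=1,2}\frac{M_{3-j}\,\mu_ja_j^2\,(5-3\gamma_j^2)}{8a_0^3\gamma_0^3}.
\end{equation}
Since $\Lambda_j=\mu_jn_ja_j^2$, the diagonal entries of $\mathsf A$ are $-\beta^6\sigma_j+O(\beta^7)$, where
\[ \sigma_0=0,\qquad\sigma_1=\tfrac34M_2,\qquad\sigma_2=\tfrac14M_1 . \]
The other entries are $O(\beta^8)$. The $\sigma_j$ are uniformly distinct, because $M_1\le M_2$. So for real $\Lambda$, a unitary matrix $\mathrm{id}+O(\beta^2)$ diagonalizes $\mathsf A$, with eigenvalues $\mathsf A_j=-\beta^6\sigma_j+O(\beta^7)$.

We now compute $\mathsf B$ from \eqref{F}. The function $W$ is even in $Z_1$ and in $Z_2$, that is, invariant under $(\lambda_j,\xi_j)\mapsto(\lambda_j+\pi,-\xi_j)$ for $j=1,2$. So the only quadratic monomials of $\overline W$ that depend on $\varphi$ are $\bar\xi_1\bar\xi_2e^{i\varphi}$ and its conjugate. For $\xi_0=0$, writing $Z\cdot\nabla=Z\partial_Y+\bar Z\partial_{\bar Y}$, the average of $W$ over $\lambda_0$ is
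\[ \frac{9\mu_1\mu_2}{64a_0^5}\big(Z_1^2\bar Z_2^2+\bar Z_1^2Z_2^2+4|Z_1|^2|Z_2|^2\big). \]
To first order in $\xi_j$, the function $|Z_j|^2$ contains only the harmonics $0,\pm1$ of $\lambda_j$, and
\[ Z_j^2=a_j^2\Big(e^{2i\lambda_j}+\sqrt{2/\Lambda_j}\,\big(\bar\xi_je^{3i\lambda_j}-3\xi_je^{i\lambda_j}\big)\Big). \]
Thus only $Z_1^2\bar Z_2^2$ contributes to $\bar\xi_1\bar\xi_2e^{i\varphi}$, and
\[ \mathsf B=\beta^{10}b\,\zeta_1\zeta_2+O(\beta^{11}|\zeta|^2),\qquad b=\frac{27\mu_1\mu_2a_1^2a_2^2}{32a_0^5\sqrt{\Lambda_1\Lambda_2}}>0 . \]

Let $\vartheta=\mathbf v\cdot\partial_\Lambda(h+F_0)=\frac12(3n_1-n_2)+O(\beta^6)$. Keep $\Lambda_0=\Lambda_0^\circ$ and $J_1=J_1^\circ$, and vary $D$. By the intermediate value theorem, there is a real point $\Lambda^*$ with $D=O(\beta^6)$ at which $2\vartheta+\mathsf A_1+\mathsf A_2=0$. From now on all coefficients are evaluated at $\Lambda^*$. After the unitary change, the quadratic form $\vartheta|\zeta|^2+\zeta^*\mathsf A\zeta+2\re\mathsf B$ equals
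\begin{equation}\label{quadratic}
\Omega_0|\zeta_0|^2+\Omega\big(|\zeta_2|^2-|\zeta_1|^2\big)+2\beta^{10}b\re(\zeta_1\zeta_2)+O(\beta^{11}|\zeta|^2),
\end{equation}
where $\Omega_0=\frac12\beta^6(\sigma_1+\sigma_2)+O(\beta^7)$ and $\Omega=\frac12\beta^6(\sigma_1-\sigma_2)+O(\beta^7)$.

The linear vector field of the explicit part of \eqref{quadratic} is a normal operator with eigenvalues $\pm i\Omega_0$ and $\pm i\Omega\pm\beta^{10}b$. Each of $\pm i\Omega_0$ is simple and lies at distance of order $\beta^6$ from the rest of the spectrum. The error term therefore keeps these two eigenvalues imaginary and moves their eigenvectors by $O(\beta^5)$. Choose a symplectic basis adapted to the perturbed eigenvectors and to the symplectic complement of their plane. This is a further linear change $\mathrm{id}+O(\beta^5)$. Call the resulting variables $z_0$ and $z'=(z_1,z_2)$. In them the form is again \eqref{quadratic}, with a slightly different $\Omega_0$ and with error $O(\beta^{11}|z'|^2)$.

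\medskip
\textbf{Step 3: the final coordinates.} Let $\Gamma=|z_0|^2$ and $\theta_3=-\arg z_0-\varphi/2$. Define $I,x,y$ by
\begin{gather*}
\widetilde\Lambda+\Gamma\mathbf v=\Lambda^*+(\beta^{11}I_0,\ \beta^{12}I_1,\ \beta^{12}I_2),\qquad\Gamma=\beta^8(6+I_3),\\
z_1+\bar z_2=\beta^7x,\qquad-i(z_1-\bar z_2)=\beta^7y .
\end{gather*}
The symplectic form is that of Section \ref{var}, with $w_0=\beta^{10}$, $w_1=w_2=2\beta^{12}$, $w_3=\beta^8$, and $w=\beta^{14}$ for $(x,y)$. On $\D_5$ we have $z_0=O(\beta^4)$ and $z'=O(\beta^7)$. The unitary change preserves $|\zeta|^2$, so $|\zeta|^2=\Gamma+O(\beta^{13})$. Hence
\begin{gather*}
\Lambda-\Lambda^*=\big(\beta^{11}I_0,\ \beta^{12}I_1+O(\beta^{13}),\ \beta^{12}I_2+O(\beta^{13})\big),\\
\xi_0=O(\beta^{9/2}),\qquad|\xi_0|^2=\beta\Gamma+O(\beta^{11}),\qquad\xi_1,\xi_2=O(\beta^6).
\end{gather*}
By \eqref{dF}, replacing $\Lambda$ by $\Lambda^*$ in $F-F_0$ makes an error $O(\beta^{26})$. The Hamiltonian then consists of the following parts.
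\begin{itemize}
\item The first order term of $h+F_0$ at $\Lambda^*$ is an affine function of $I$ plus $\vartheta|\zeta|^2$.
\item By \eqref{dF}, the higher order terms of $h+F_0$ are $-\frac12\sum_{j\le2}E_jI_j^2+O(\beta^{25})$, with $E_j=-\beta^{24}h_j''$.
\item By Step 2, $\vartheta|\zeta|^2$ and the quadratic part of $F$ add up to an affine function of $I_3$ plus
\[ \beta^{14}\Omega\langle y,ix\rangle+\tfrac12\beta^{24}b\,\big(|x|^2-|y|^2\big)+O(\beta^{25}). \]
\item By \eqref{F}, \eqref{Qbar} and $(1-u)^{-3}=1+3u+6u^2+\cdots$, we have $F_{\ge4}=-c\beta^8\Gamma^2+O(\beta^{26})$, with $c>0$ of order one. This is an affine function of $I_3$ plus $-c\beta^{24}I_3^2+O(\beta^{26})$.
\end{itemize}
So $H$ has the form \eqref{model}, all weights $E$ are comparable to $\beta^{24}$, and $R=O(\beta^{25})$. This proves (i) and (ii). Finally, $n=\beta^3$, $\omega_0=\beta^3+O(\beta^7)$ by \eqref{dF}, and $\nu_0=O(\beta^{14})$. Since the original Poincar\'e variables differ from the averaged ones by $O(\beta^3)$, (iii) follows.
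\end{proof}

\section{Binary decomposition and uniform averaging}\label{dec}
We now consider a whole $\kappa$-admissible hierarchy satisfying \eqref{ratio}. Three small parameters will be chosen, in the order $\delta$, $\beta$, $\alpha$. Constants $C,c$ and implied constants depend only on $\kappa$ and $e$. Constants $C_*$ may also depend on $\delta$ and $\beta$. No constant depends on $\alpha$, on $N$ or on the hierarchy.

For $v\in\V$, let $U_v=M_v^2/a_v$ and $S_v=U_v/n_v$ be the natural units of energy and action. If $c\in\V$ is a child of $v$, then
\begin{equation}\label{scales}
C^{-1}\alpha\le U_v/U_c\le C\alpha,\qquad n_v/n_c\le C\alpha^{3/2},\qquad S_v/S_c\le C\alpha^{-1/2}.
\end{equation}

On each core we use the coordinates of Proposition \ref{coreprop}, and we write $l_v$ for its angle $\theta_0$. For an outer cluster we use the Delaunay variables $(L_v,l_v,G_v,g_v)$ of $Z_v$, reflected if $\epsilon_v=-1$. With $L_v^\circ=\mu_v\sqrt{M_va_v}$ and $\gamma=\sqrt{1-e^2}$, put
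\[ L_v=L_v^\circ(1+\beta I_v'),\qquad G_v=L_v^\circ\gamma_v,\qquad\gamma_v=\gamma+\delta I_v . \]
The pairs $(l_v,I_v')$ and $(g_v,I_v)$ have weights $w=\beta L_v^\circ$ and $w=\delta L_v^\circ$. Thus all weights $w$ of a cluster $v\in\V$ are at least $S_v/C_*$. We fix $s=s(\kappa,e)\le s_0$ so that, for small $\delta$ and $\beta$, each $Z_v$ is holomorphic on $\D_5$, with components $O(a_v)$ and with $Z_v\cdot Z_v$ of real part at least $ca_v^2$.

With the total mass center fixed, the Hamiltonian is
\[ H=H^0-V,\qquad V=\sum_{v\text{ outer}}V_v,\qquad V_v=\sum_{i\in v',\,j\in v''}\frac{m_im_j}{|q_i-q_j|}-\frac{M_{v'}M_{v''}}{|Z_v|}. \]
Here $v',v''$ are the children of $v$, and $H^0$ is the sum of the Hamiltonians of the cores and of the Kepler Hamiltonians $-\mu_v^3M_v^2/(2L_v^2)$ of the outer clusters.

For outer $v$, let $\hat Z_v$ be $Z_v$ evaluated at $I_v'=0$. For a core, let $\hat Z_v=a_ve^{i\epsilon_vl_v}$ and $\gamma_v=1$. If $c\in\V$ is a child of $v$, define
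\[ Q_{vc}=\tfrac12(M_v-M_c)\,\mu_c\,(\hat Z_c\cdot\nabla)^2|Y|^{-1}\Big|_{Y=\hat Z_v}. \]
By \eqref{quad}, its average over $l_c$ and $l_v$ is
\begin{equation}\label{Qvc}
\overline Q_{vc}=k_c\,\frac{5-3\gamma_c^2}{\gamma_v^3},\qquad k_c=\frac{(M_v-M_c)\mu_ca_c^2}{8a_v^3},\qquad C^{-1}\le\frac{k_c}{\alpha^2U_v}\le C .
\end{equation}

\begin{lemma}\label{multipole}
On $\D_5$ we have $Q_{vc}=O(\alpha^2U_v)$ and
\[ V_v=\sum_cQ_{vc}+O\big((\beta+\alpha)\alpha^2U_v\big), \]
where $c$ runs over the children of $v$ that belong to $\V$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the position of the body $i\in c$ relative to the mass center of $c$. It is a combination, with coefficients in $[-1,1]$, of the Jacobi vectors of the clusters between $i$ and $c$. Their sizes decrease geometrically, so $\rho_i=O(a_c)=O(\alpha a_v)$. For a child consisting of one body, $\rho_i=0$.

Expand $V_v$ in the $\rho_i$. Since $\sum_{i\in c}m_i\rho_i=0$, the linear terms and the mixed quadratic terms vanish. The cubic remainder is $O(\alpha^3U_v)$. The tensor $\sum_{i\in c}m_i\rho_i\otimes\rho_i$ equals the sum of $\mu_uZ_u\otimes Z_u$ over all clusters $u\subseteq c$. Clusters of the same generation have total mass at most $M_c$, so the terms with $u\ne c$ add up to $O((\alpha^2+\beta^4)M_ca_c^2)$. Finally, $Z_u-\hat Z_u=O(\beta a_u)$ for $u=c,v$. The lemma follows.
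\end{proof}

For a holomorphic function $f$, define
\[ \|df\|_r=\max_{u\in\V}\ \max_{a\text{ at }u}\ \sup_{\D_r}\frac{|\partial_af|}{\alpha^2U_u}, \]
where ``$a$ at $u$'' means that $a$ is one of the coordinates attached to $u$ above.

\begin{proposition}\label{normal}
For small $\alpha$, there is a real analytic symplectic map $\Phi:\D_2\to\D_3$, the time-one map of a flow, which moves each coordinate by at most $C_*\alpha^{3/2}$ and satisfies
\[ H\circ\Phi=H^0-\sum_{v,c}\overline Q_{vc}+R_1,\qquad\|dR_1\|_2\le C\beta+C_*\alpha^{1/2}. \]
\end{proposition}

\begin{proof}
Suppose that $f=\sum_vf_v$, where $f_v$ depends only on the coordinates at $v$ and at its descendants. By \eqref{scales}, $\sum_{v\supseteq u}U_v\le2U_u$. So Cauchy's estimate shows that
\begin{equation}\label{rule}
|f_v|\le\varepsilon\alpha^2U_v\text{ on }\D_4\text{ for all }v\quad\Longrightarrow\quad\|df\|_3\le C\varepsilon .
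\end{equation}

Let $Q_{vc}'$ be the average of $Q_{vc}$ over $l_c$. Let $\chi_{vc}'$ and $\chi_{vc}''$ be the solutions of
\[ n_c\,\partial_{l_c}\chi_{vc}'=Q_{vc}'-Q_{vc},\qquad n_v\,\partial_{l_v}\chi_{vc}''=\overline Q_{vc}-Q_{vc}' \]
with mean zero in $l_c$ and $l_v$ respectively. Put $\chi_{vc}=\chi_{vc}'+\chi_{vc}''$ and $\chi=\sum\chi_{vc}$. Then $\chi_{vc}=O(\alpha^2S_v)$. Among the variables of $\chi_{vc}$, only $l_c$ and $l_v$ move under the flow of $H^0$. Their speeds are $n_c(1+O(\beta))$ and $n_v(1+O(\beta))$. Moreover, $\chi_{vc}''$ does not depend on $l_c$, and $n_v\partial_{l_v}\chi_{vc}'=O(\alpha^{7/2}U_v)$ by \eqref{scales}. Hence, on $\D_4$,
\[ -X_{H^0}\chi_{vc}=Q_{vc}-\overline Q_{vc}+O\big((\beta+\alpha)\alpha^2U_v\big). \]
Let $B=X_\chi H^0=-X_{H^0}\chi$. By Lemma \ref{multipole} and \eqref{rule},
\begin{equation}\label{BV}
\|dB\|_3+\|dV\|_3\le C,\qquad\Big\|d\Big(B-V+\sum\overline Q_{vc}\Big)\Big\|_3\le C(\beta+\alpha).
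\end{equation}

A component $X^b$ of $X_\chi$, with $b$ at $u$, involves at most three of the functions $\chi_{vc}$. It depends only on the coordinates at $u$, at its parent and at its children. By \eqref{scales}, $X^b$ and its first derivatives are at most $C_*\alpha^{3/2}$ on $\D_3$. In particular, the flow $\Phi^t$ of $\chi$ maps $\D_2$ into $\D_3$ for all complex $|t|\le2$. Let $\Phi=\Phi^1$.

For a holomorphic $f$ and $a$ at $u$,
\[ \partial_a(X_\chi f)=\sum_bX^b\,\partial_b\partial_af+\sum_b\partial_aX^b\,\partial_bf . \]
The first sum is controlled by \eqref{cauchy}. The second has a bounded number of nonzero terms, and in each of them $b$ is at a cluster $u'$ with $U_{u'}\le C\alpha^{-1}U_u$. It follows that
\[ \|d(X_\chi f)\|_{r-d}\le C_*\alpha^{1/2}d^{-1}\|df\|_r\qquad(2\le r-d<r\le3). \]
Applying this $k$ times with $d=1/k$ gives $\|d(X_\chi^kf)\|_2\le(C_*\alpha^{1/2}k)^k\|df\|_3$. Summing the Lie series, we obtain
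\[ \|d(f\circ\Phi^t-f)\|_2\le C_*\alpha^{1/2}\|df\|_3\qquad(0\le t\le1). \]
Since $H\circ\Phi=H^0+\int_0^1B\circ\Phi^t\,dt-V\circ\Phi$, the proposition follows from \eqref{BV}.
\end{proof}

\section{Periodic orbits}\label{per}
In this section we show that $H\circ\Phi$ satisfies the assumptions of Theorem \ref{general}. The main point is \eqref{dom}.

\begin{lemma}\label{twist}
Let $A$ be the Hessian of $\sum\overline Q_{vc}$ at the origin with respect to the variables $I_v$, $v$ outer. For small $\alpha$,
\[ c\,\delta^2\alpha^2U_v\le A_{vv}\le C\delta^2\alpha^2U_v,\qquad\sum_{u\ne v}|A_{vu}|\le\tfrac45A_{vv}. \]
\end{lemma}

\begin{proof}
By \eqref{Qvc}, a child $c\in\V$ of $v$ contributes $12\delta^2k_c(5-3\gamma_c^2)\gamma^{-5}\ge24\delta^2k_c\gamma^{-5}$ to $A_{vv}$. If $c$ is outer, then $A_{vc}=18\delta^2k_c\gamma^{-3}$, which is at most $3/4$ of this contribution. By admissibility, at least one child of $v$ belongs to $\V$. So the sum of these contributions is comparable to $\delta^2\alpha^2U_v$. The only other terms in the row of $v$ come from its parent. They are $O(\delta^2k_v)=O(\delta^2\alpha^3U_v)$ by \eqref{scales}, which is smaller by a factor $O(\alpha)$.
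\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta_0=\eta_0(s)$ be given by Theorem \ref{general}. In Proposition \ref{normal}, expand the Kepler Hamiltonians and $\sum\overline Q_{vc}$ to second order in the actions, and use Proposition \ref{coreprop} for the cores. Then $H\circ\Phi$ takes the form \eqref{model}. For an outer cluster $v$, the pair $(l_v,I_v')$ has
\[ \omega=n_v,\qquad E=3\beta^2L_v^\circ n_v,\qquad\nu=3\beta n_v , \]
and the pair $(g_v,I_v)$ has $E=A_{vv}$ and $|\omega|+\nu=O(\alpha^2n_v)$. The only off-diagonal entries of the matrix in \eqref{model} are those of Lemma \ref{twist}, so \eqref{dom} holds.

Once $\alpha$ is small in terms of $\delta$ and $\beta$, every weight $E$ at a cluster $u$ is at least $c\,\delta^2\alpha^2U_u$. The remainder $R$ has three parts, whose contributions to $|\partial_aR|/E_a$ on $\D_2$ are as follows:
\begin{itemize}
\item $O(\delta)$ from the cubic remainder of $\sum\overline Q_{vc}$;
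\item $O(\beta)$ from the remainders of the Kepler Hamiltonians and of the cores;
\item at most $C\beta\delta^{-2}+C_*\alpha^{1/2}$ from $R_1$.
\end{itemize}
We choose $\delta$, then $\beta$, then $\alpha_0$, so that the total is at most $\eta_0/2$.

Let $T$ be so large that $2\pi/T\le\eta_0\nu_j/2$ for all $j$. Replace each $\omega_j$ by a nearest point $\omega_j'$ of $(2\pi/T)\Z$, and move $w_j(\omega_j-\omega_j')I_j$ into $R$. Then \eqref{small} holds with $\eta=\eta_0$. Theorem \ref{general} gives a $T$-periodic orbit of $H\circ\Phi$. Its image under $\Phi$ is a $T$-periodic solution of \eqref{newton}, along which all non-angular coordinates have modulus at most $1$.

Along this solution, the osculating ellipse of an outer $Z_v$ has semi-major axis $a_v(1+O(\beta))$ and eccentricity $e+O(\delta+\beta)$. This gives (a), if $\delta$ and $\beta$ were also chosen small in terms of $\tau$. Property (b) follows from Proposition \ref{coreprop}(iii). If $v$ is outer and $i,j$ lie in different children of $v$, then
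\begin{equation}\label{sep}
q_i-q_j=\pm Z_v+O(\alpha a_v),
\end{equation}
as in Lemma \ref{multipole}. With (a) and (b), this shows that there are no collisions.

Finally, suppose that $Tn_v\in2\pi\Z$ for all outer $v$. Keep the choice of $\omega_{g_v}'$, but take $\omega_{l_v}'=n_v-\omega_{g_v}'$. This is allowed for small $\alpha$, because $|\omega_{l_v}'-n_v|=O(\alpha^2n_v)$ while $\nu=3\beta n_v$ for this pair. Since $\Phi$ is homotopic to the identity, $l_v+g_v$ increases by $Tn_v$ in one period. Hence $Z_v$ makes exactly $Tn_v/2\pi$ revolutions.
\end{proof}

\section{Extension to infinitely many bodies}\label{inf}
Since the constants in Theorem \ref{main} do not depend on $N$, we can pass to the limit.

\begin{proof}[Proof of Theorem \ref{charlier}]
For each $k\ge2$, the dyadic hierarchy on the first $2^k$ bodies is $\kappa$-admissible with $\kappa=1/(1+K)$, and it satisfies \eqref{ratio}. Let $q^{(k)}$ be a solution given by Theorem \ref{main}. By Proposition \ref{coreprop}(iii), property (a) and \eqref{sep}, it satisfies \eqref{dist} with a constant independent of $k$. After a Galilean transformation, we may assume $q_1^{(k)}(0)=\dot q_1^{(k)}(0)=0$.

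For each $i$, there are three indices $j$ with $d_{ij}=1$, and $2^{h-1}$ indices $j$ with $d_{ij}=\alpha^{2-h}$ for each $h\ge3$. So for $\alpha\le1/2$ the series $\sum_{j\ne i}d_{ij}^{-2}$ converges. Up to a constant, it dominates the right side of \eqref{newton} term by term, uniformly in $k$ and $t$. Thus the accelerations are uniformly bounded.

For fixed $i$, the function $q_i^{(k)}-q_1^{(k)}$ and its second derivative are bounded on $\R$ uniformly in $k$, hence so is its first derivative. It follows that $q_i^{(k)}$ is bounded in $C^2$ on compact intervals. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $C^1$ on compact intervals, for every $i$. The limit satisfies \eqref{dist}. It also satisfies (a) and (b), since the angular momentum of each Jacobi vector is bounded away from zero uniformly in $k$. By dominated convergence in the integrated form of \eqref{newton}, it solves Newton's equations for all $t\in\R$, and the series converge absolutely and uniformly.
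\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, \emph{Russian Math. Surveys} 18 (1963), no. 6, 85--191.
\bibitem{BK} D. Bernstein and A. Katok, Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians, \emph{Invent. Math.} 88 (1987), 225--241.
\bibitem{Cha} C. V. L. Charlier, How an infinite world may be built up, \emph{Ark. Mat. Astron. Fys.} 16 (1922), no. 22.
\bibitem{Ch1} K.-C. Chen, Action-minimizing orbits in the parallelogram four-body problem with equal masses, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 293--318.
\bibitem{Ch2} K.-C. Chen, Variational methods on periodic and quasi-periodic solutions for the $N$-body problem, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1691--1715.
\bibitem{CP} L. Chierchia and G. Pinzari, The planetary $N$-body problem: symplectic foliation, reductions and invariant tori, \emph{Invent. Math.} 186 (2011), 1--77.
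\bibitem{Cr} M. G. Crandall, Two families of periodic solutions of the plane four-body problem, \emph{Amer. J. Math.} 89 (1967), 275--318.
\bibitem{Fe} J. F\'ejoz, D\'emonstration du `th\'eor\`eme d'Arnold' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman), \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1521--1582.
\bibitem{FT} D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, \emph{Invent. Math.} 155 (2004), 305--362.
\bibitem{FG} M. Fontaine and C. Garc\'ia-Azpeitia, Braids of the $N$-body problem I: cabling a body in a central configuration, \emph{Nonlinearity} 34 (2021).
\bibitem{FSW} J. Fr\"ohlich, T. Spencer and C. E. Wayne, Localization in disordered, nonlinear dynamical systems, \emph{J. Stat. Phys.} 42 (1986), 247--274.
\bibitem{He} M. R. Herman, In\'egalit\'es a priori pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques, \emph{Publ. Math. IH\'ES} 70 (1989), 47--101.
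\bibitem{KY} W. Kuang and D. Yan, Existence of prograde double-double orbits in the equal-mass four-body problem, \emph{Adv. Nonlinear Stud.} 18 (2018), 819--843.
\bibitem{Ku} E. A. Kudryavtseva, Periodic solutions of planetary systems with satellites and the averaging method in systems with slow and fast variables, preprint (2012).
\bibitem{La} J. H. Lambert, \emph{Cosmologische Briefe \"uber die Einrichtung des Weltbaues}, Augsburg, 1761.
\bibitem{Ma} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, \emph{Math. Z.} 207 (1991), 169--207.
\bibitem{Me} Z. Meng, Collision-free action minimizers for prograde double-double orbits in the equal-mass four-body problem, arXiv:2612.07159.
\bibitem{Mey} K. R. Meyer, \emph{Periodic Solutions of the $N$-Body Problem}, Lecture Notes in Math. 1719, Springer, 1999.
\bibitem{Ne} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984), 133--139.
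\bibitem{Tr} S. Tremaine, Resonant capture in quadruple stellar systems, \emph{Mon. Not. R. Astron. Soc.} 493 (2020).
\bibitem{Va} R. Vanderbei, New orbits for the $n$-body problem, \emph{Ann. N.Y. Acad. Sci.} 1017 (2004), 422--433.
\bibitem{Tori} \emph{The $N$-body problem with arbitrary masses: invariant tori via a nested critical point framework}, arXiv:2612.45189.
\end{thebibliography}

\end{document}
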